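# Approximating permanents of near-Ramanujan graphs is as hard as the general problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if the number of perfect matchings in regular bipartite near-Ramanujan graphs with $N$ vertices, of a fixed degree and an arbitrarily large fixed girth, can be approximated within a factor of $\exp(N^{1-\beta})$ in deterministic polynomial time for some $\beta>0$, then the permanent of every non-negative matrix admits a deterministic fully polynomial approximation scheme. The quasi-polynomial version of this statement holds up to girth of the order of $\ln\ln N$. We also show that $\ln \ln N$ is the order of the girth at which all edges of an expander become equally likely to appear in a random perfect matching.

## 1. Introduction and main results

The permanent of a non-negative matrix can be approximated within any relative error in randomized polynomial time [J+04]. Whether this can be done deterministically, even in quasi-polynomial time, is a central open question of approximate counting. Deterministic schemes are known for matrices that are close, in some sense, to a matrix with an obvious permanent. Examples are matrices with entries in a fixed interval $[\delta,1]$ [Ba17], diagonally dominant matrices [Ba19] and matrices of sufficiently dense graphs [Yi26].

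Expanders are the natural next class. They are the sparse counterparts of the all-ones matrix, and Gamarnik and Katz [GK10] approximated their permanents within a factor of $(1+\epsilon)^N$ long before the same was achieved for all non-negative matrices [DJ26], [KLM26]. One may therefore expect that regularity, an almost optimal spectral gap and a large girth together make the problem easy.

We show that these conditions are of no help: such graphs already contain the general problem. Our result is a reduction. We neither construct a deterministic approximation scheme for the permanent nor prove that there is none.

### (1.1) Permanents of expanders

For a bipartite graph $G$, let $|G|$ be the number of vertices and let $\operatorname{pm}G$ be the number of perfect matchings, that is, the permanent of the biadjacency matrix. Let $\lambda(G)$ be the second largest eigenvalue of the adjacency matrix. We denote by $\mathcal R(d,g,\delta)$ the class of simple $d$-regular bipartite graphs of girth at least $g$ with
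$$\lambda(G)\le 2\sqrt{d-1}+\delta .$$
By the Alon–Boppana bound, the number $2\sqrt{d-1}$ cannot be lowered in an infinite family.

We call $d$ *admissible* if $d\ge 14$ and $d-1$ is a prime congruent to $1$ modulo $4$. Primality is needed only to use the explicit graphs of [LPS88]. An *FPTAS* is a deterministic algorithm that achieves a given relative error $\epsilon$ in time polynomial in $1/\epsilon$ and the input size. Our main result is as follows.

**(1.2) Theorem.** *Fix an admissible $d$, an integer $g$ and reals $\delta>0$ and $0<\beta<1$.*

1. *Suppose that a deterministic polynomial time algorithm approximates $\operatorname{pm}G$ within a factor of $\exp(|G|^{1-\beta})$ for all $G\in\mathcal R(d,g,\delta)$. Then there is an FPTAS for the permanent of an arbitrary non-negative rational matrix.*
2. *Fix $0<c<1$. Suppose that a deterministic quasi-polynomial time algorithm achieves the same factor for those $G\in\mathcal R(d,g,\delta)$ whose girth is at least $c\log_{d-1}\ln|G|$. Then the permanent of an arbitrary non-negative rational matrix can be approximated within any relative error $\epsilon$ deterministically, in time quasi-polynomial in $1/\epsilon$ and the input size.*

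The converse of Part 1 is trivial. Kudria, Luo and Majid [KLM26] achieve the factor $\exp\left(O(N(\ln\ln N)^2/\ln N)\right)$ in polynomial time for all non-negative matrices of order $N$. Thus any power saving in that exponent, even for near-Ramanujan graphs alone, would settle the general question.

Dagum and Luby [DL92] reduced the approximation of 0/1 permanents to $3$-regular graphs, and [KLM26] proves the analogue of Part 1 for graphs of maximum degree $3$. Neither result requires the graphs to expand. Reductions of this kind rely on gadgets attached by a few edges, and such gadgets are impossible in $\mathcal R(d,g,\delta)$ when $\delta$ is small.

The reduction works because a random perfect matching of an expander can be very far from homogeneous. For an edge $e$, let $p(e)$ be the fraction of perfect matchings that contain $e$. In a $d$-regular graph the average of $p(e)$ is $1/d$.

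**(1.3) Theorem.** *Fix an admissible $d$ and $\delta>0$.*

1. *There is a constant $C$ such that if $G$ is $d$-regular and bipartite, $\lambda(G)\le d-5$ and the girth of $G$ is at least $C\ln\ln|G|$, then $p(e)=1/d+O(1/\ln|G|)$ for every edge $e$.*
2. *For every $g$ there are $c>0$ and infinitely many $G\in\mathcal R(d,g,\delta)$ having edges $e,e'$ with $p(e)\le|G|^{-c}$ and $p(e')\ge1-|G|^{-c}$.*
3. *There is a sequence of $d$-regular bipartite graphs $G$ with $\lambda(G)\le2\sqrt{d-1}+\delta$ and girth at least $(1-o(1))\log_{d-1}\ln|G|$, having edges $e,e'$ with $p(e)\to0$ and $p(e')\to1$.*

Without the expansion requirement, regular bipartite graphs with $p(e)$ close to $1$ were constructed in [A+16].

### (1.4) Expanders as reservoirs of monomers

Let $\sigma=\sqrt{d-1}$ and let $I$ be a bipartite graph of maximum degree at most $d$. We say that a vertex $v$ has $d-\deg v$ *free slots* and *activity* $x_v=(d-\deg v)/\sigma$. We define
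$$\Phi(I)=\sum_{M}\ \prod_{v\text{ not covered by }M}x_v ,$$
where $M$ ranges over all matchings of $I$. We call $I$ *$g$-sparse* if it has no cycle shorter than $g$ and a unit mass on each edge can be divided between its two ends so that every vertex receives at most $g/(g-1)$ in total.

**(1.5) Theorem.** *Fix an admissible $d$, $\delta>0$ and $0<\beta<1$. There are constants $g_0$ and $C$ with the following property. Given $g\ge g_0$, a $g$-sparse graph $I$ and $0<\epsilon<1$, one can construct deterministically, in $(e^g|I|/\epsilon)^C$ time, graphs $G,H\in\mathcal R(d,g,\delta)$ and integers $m,k$ such that $|H|\le|G|$, $m\ge|G|^{1-\beta}/\epsilon$ and*
$$\left|\ln\Phi(I)-\frac1{2m}\ln\frac{d^k\operatorname{pm}G}{(d-1)^k\operatorname{pm}H}\right|\le\epsilon .$$

The activities in $\Phi(I)$ are constants, so it may seem that $\Phi(I)$ should be easy to approximate. However, they are critical. A cycle of length $g$ biases the odds of a nearby edge by a factor of about $1+2(d-1)^{-g}$, and this bias does not fade as it passes along a tree. By stacking logarithmically many layers of cycles, we obtain polynomially small and polynomially large effective activities. These suffice to encode any permanent.

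Several ingredients have precedents. Comparing perfect and near-perfect matchings along short augmenting paths goes back to [JS89] and was applied to expanders in [JV96] and [ENO22]; we need an asymptotically exact version with many holes. Planting a structure in a Ramanujan graph follows [Ka95] and [AGS21], and amplification by disjoint copies is from [LSW00]. Lemma 4.2 is a variant of the reduction to bounded weights in [KLM26] and uses the same inequality of Heilmann and Lieb [HL72].

We prove Theorem 1.5 in Section 2, Theorem 1.3 in Section 3 and Theorem 1.2 in Section 4. Implied constants may depend on $d$, $\delta$ and $\beta$, but not on $g$.

## 2. Proof of Theorem 1.5

Let $H$ be a $d$-regular bipartite graph with $N$ left and $N$ right vertices, with $\lambda(H)\le d-5$ and girth greater than $4r+1$. Let $u_1v_1,\dots,u_kv_k$ be edges at pairwise distances greater than $4r$, where the $u_i$ are on the left. Let $H'$ be $H$ with these edges deleted. We call the vertices $u_i,v_i$ *ports*. Then:

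$(\ast)$ *A non-backtracking walk of positive length in $H'$ that is closed or joins two ports has length greater than $4r$.*

We put
$$\theta=\frac{d-2}{d-1},\qquad \eta=\theta^r\ln^2N .$$
The girth condition gives $N\ge(d-1)^r$, so $1/N\le\theta^r$.

**(2.1) Lemma.** *If $\eta$ is smaller than a positive constant depending on $d$, then for every set $S$ of $s$ left ports and every set $T$ of $s$ right ports,*
$$\operatorname{pm}(H'-S-T)=(d-1)^{-s}\left(\frac{d-1}{d}\right)^{k}e^{O(k\eta)}\operatorname{pm}H .$$

*Proof.* It suffices to show that for a left port $u\notin S$ and a right port $v\notin T$,
$$\operatorname{pm}(H'-S-T-u-v)=\frac{1+O(\eta)}{d-1}\operatorname{pm}(H'-S-T).\tag{2.1.1}$$
Indeed, (2.1.1) gives $\operatorname{pm}(H'-S-T)=(d-1)^{-s}e^{O(k\eta)}\operatorname{pm}H'$. Sorting the perfect matchings of $H$ by which deleted edges they use then gives $\operatorname{pm}H=\left(1+\frac1{d-1}\right)^ke^{O(k\eta)}\operatorname{pm}H'$.

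Let $t=2\lceil 2\ln N/\ln(1/\theta)\rceil$. Consider paths $Q$ in $H'$ from $u$ to $v$ with $2t+1$ edges and no port in the interior. We count pairs $(M,Q)$ of two kinds:

(a) $M$ is a perfect matching of $H'-S-T-u-v$ containing the even-numbered edges of $Q$;

(b) $M$ is a perfect matching of $H'-S-T$ containing the odd-numbered edges of $Q$.

The map $(M,Q)\mapsto(M\triangle Q,Q)$ is a bijection between the two kinds. Put $\ell=t+1$ in case (a) and $\ell=t$ in case (b). Then (2.1.1) follows once we show that every $M$ admits
$$(d-1)^\ell N^{-1}(1+O(\eta))\tag{2.1.2}$$
paths $Q$.

*An auxiliary random walk.* Fix $M$. It covers equally many left and right ports. Delete the edges of $M$ from $H'$, and add a perfect matching of *virtual* edges between the covered left ports and the covered right ports. The result $B$ is a $(d-1)$-regular bipartite multigraph. Its biadjacency matrix differs from that of $H$ by three partial permutation matrices, so its second singular value is at most $\lambda(H)+3\le d-2$.

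Split all vertices into $N$ *pairs*: the edges of $M$, and an arbitrary pairing of the uncovered left ports with the uncovered right ports. In case (a) we pair $u$ with $v$. A *step* from one pair to another is an edge of $B$ from the left vertex of the first to the right vertex of the second. Choosing steps uniformly defines a doubly stochastic matrix $P$ on the pairs, and
$$\left|P^j(w,w')-N^{-1}\right|\le\theta^j\quad\text{for all } w,w'.\tag{2.1.3}$$
For $j\ge\ell/2$ the right-hand side is at most $N^{-2}$.

Call a pair *marked* if it contains a port. Let $a$ be the pair containing $v$ and $b$ the pair containing $u$, so that $a=b$ in case (a). An unmarked pair is an edge of $M$, and a step to or from an unmarked pair is not virtual. Steps leaving $a$ or entering $b$ are not virtual either: the left vertex of $a$ and the right vertex of $b$ are uncovered in case (a) and are not ports in case (b).

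Hence the paths $Q$ correspond exactly to the walks of $\ell$ steps from $a$ to $b$ whose interior pairs are unmarked and distinct. By (2.1.3), there are $(d-1)^\ell N^{-1}(1+O(1/N))$ walks of $\ell$ steps from $a$ to $b$ altogether. It remains to bound the probability that the random walk from $a$ ends at $b$ but violates one of the two conditions.

We use the following observation. A walk of $j\ge1$ non-virtual steps between marked pairs, with unmarked interior, yields a non-backtracking walk of length at most $2j+1$ between two ports of $H'$. By $(\ast)$, we have $j\ge2r$.

*A marked interior pair.* Suppose that the first positive time at which the walk is at a marked pair is $j$. Then $j\ge2r$, so the pair at time $j-r$ is unmarked. From that pair, at most one sequence of $r$ steps reaches a marked pair for the first time at its last step. Indeed, each such sequence yields a non-backtracking walk of length at most $2r$ from the same vertex to a port, and two different ones contradict $(\ast)$. So the probability of a given value of $j$ is at most $(d-1)^{-r}\le\theta^r$.

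If $j\le\ell/2$, the walk then ends at $b$ with conditional probability at most $2/N$. Reversing time, we get the same bound when the last marked interior pair occurs at a time at least $\ell/2$. Any walk with a marked interior pair falls under one of these two cases, so the total probability is $O(\ell\theta^r/N)$.

*A repeated pair.* Suppose that the interior is unmarked and that the pairs at times $i$ and $i+j$ coincide. Then $j\ge2r$ by $(\ast)$. Removing the loop leaves a walk from $a$ to $b$ with unmarked interior, so $\ell-j\ge2r$ as well. For given $i$ and $j$, the probability is at most
$$\sum_wP^i(a,w)P^j(w,w)P^{\ell-i-j}(w,b)\le\left(\frac1N+\theta^j\right)\left(\frac1N+\theta^{\ell-j}\right)\le\frac{4\theta^r}{N},$$
since one of $j$ and $\ell-j$ is at least $\ell/2$. The total is $O(\ell^2\theta^r/N)$.

As $\ell=O(\ln N)$, we obtain (2.1.2). $\square$

### (2.2) Planting

Let $I$ be a bipartite graph of maximum degree at most $d$, with equally many left and right vertices. Then both sides have the same number $k$ of free slots. Take $H'$ with $k$ ports on each side. Join each port to one vertex of $I$ on the opposite side, so that every free slot is filled. The result $G$ is a simple $d$-regular bipartite graph.

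A cycle of $G$ lies in $I$, lies in $H'$, or contains a path of $H'$ between two ports. So if $I$ has no cycle shorter than $g$ and $4r\ge g$, then $G$ has girth at least $g$.

Let $M$ be a matching of $I$. It leaves the same number $s$ of vertices uncovered on each side. To extend $M$ to a perfect matching of $G$ with no further edges inside $I$, we choose one of $d-\deg v$ ports for each uncovered $v$, and then a perfect matching of what remains of $H'$. Since $(d-1)^{-s}=\sigma^{-2s}$, Lemma 2.1 shows that the number of extensions is
$$\left(\frac{d-1}{d}\right)^ke^{O(k\eta)}\operatorname{pm}H\prod_{v\text{ not covered by }M}x_v.\tag{2.2.1}$$
Summing over $M$, we get
$$\operatorname{pm}G=\left(\frac{d-1}{d}\right)^ke^{O(k\eta)}\,\Phi(I)\operatorname{pm}H.\tag{2.2.2}$$

**(2.3) Lemma.** *In Section 2.2, suppose that $I$ is $g$-sparse with $g\ge4$ and that $\lambda(H)\le2\sigma$. Let $a=g/(g-1)$ and let $1\le\rho\le r$ be an integer. Then*
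$$\lambda(G)\le2\sqrt{a(d-a)}+d\left(1-\cos\frac{\pi}{2\rho}\right)+\frac{d\left(|I|+2kd^{\rho+1}\right)}{2N}.$$

*Proof.* Let $A$ be the adjacency matrix of $G$ and let $U$ be the set of vertices within distance $\rho+1$ of $I$. Then $|U|\le|I|+2kd^{\rho+1}$. By $(\ast)$, the graph induced on $U$ consists of $I$ and disjoint trees, each attached to $I$ by one edge. Assigning each edge outside $I$ to its end farther from $I$, we see that this graph is $g$-sparse.

Let $f$ be supported on $U$ and let $c=\sqrt{(d-a)/a}\ge1$. If an edge $xy$ gives mass $\alpha$ to $x$ and $1-\alpha$ to $y$, then
$$2f_xf_y\le\left(\alpha c+\frac{1-\alpha}{c}\right)f_x^2+\left((1-\alpha)c+\frac{\alpha}{c}\right)f_y^2 .$$
Summing over the edges, we obtain
$$\langle f,Af\rangle\le\left(ac+\frac{d-a}{c}\right)\|f\|^2=2\sqrt{a(d-a)}\,\|f\|^2.\tag{2.3.1}$$

Now let $f$ be any unit vector orthogonal to the constant vector $\mathbf 1$. We use the standard localization argument. Put
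$$\omega_x=\frac\pi2\min\left\{1,\frac{\max\{0,\operatorname{dist}(x,I)-1\}}{\rho}\right\},\qquad f'_x=f_x\cos\omega_x,\qquad f''_x=f_x\sin\omega_x .$$
Then $\|f'\|^2+\|f''\|^2=1$ and
$$\langle f,Af\rangle-\langle f',Af'\rangle-\langle f'',Af''\rangle=\sum_{x,y}A_{xy}f_xf_y\left(1-\cos(\omega_x-\omega_y)\right)\le d\left(1-\cos\frac\pi{2\rho}\right).$$
The vector $f'$ is supported on $U$, so (2.3.1) applies to it.

The vector $f''$ vanishes on $I$ and on the ports, so its quadratic form is the same in $G$ and in $H$. Moreover, $|\langle f'',\mathbf 1\rangle|=|\langle f''-f,\mathbf 1\rangle|\le\sqrt{|U|}$. Therefore
$$\langle f'',Af''\rangle\le2\sigma\|f''\|^2+\frac{d|U|}{2N}.$$
Since $2\sigma\le2\sqrt{a(d-a)}$, the lemma follows. $\square$

### (2.4) Proof of Theorem 1.5

We use the following result of [LPS88]. Let $p$ and $q$ be primes congruent to $1$ modulo $4$, with $q$ sufficiently large in terms of $p$ and with $p$ not a square modulo $q$. Then one can construct in polynomial time a $(p+1)$-regular bipartite graph $H$ with $q(q^2-1)$ vertices, $\lambda(H)\le2\sqrt p$ and girth at least $4\log_pq-\log_p4$.

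We take $p=d-1$. As $d\ge14$, we have $2\sigma\le d-5$. By quadratic reciprocity and the prime number theorem for arithmetic progressions, the number $N=|H|/2$ can be prescribed up to a constant factor.

Choose $g_0\ge4$ and $\rho$ so that the first two terms in Lemma 2.3 add up to at most $2\sigma+\delta/2$ for all $g\ge g_0$. Let
$$r=\left\lceil C_1\ln\left(e^g|I|/\epsilon\right)\right\rceil ,$$
where $C_1$ is a large constant. In particular, $r\ge\max\{g,\rho\}$ and $d^r\ge\max\{8,\ d^2|I|,\ 1/\epsilon\}$. Choose $H$ with
$$d^{7r/\beta}\le N=O\left(d^{7r/\beta}\right).$$
Its girth exceeds $4r+1$, and $\eta=O(r^2\theta^r)$.

Let $m=\lfloor Nd^{-5r}\rfloor$. Let $I^+$ be the disjoint union of $m$ copies of $I$ and $m$ copies of $I$ with the sides interchanged. Then $I^+$ is $g$-sparse, has sides of equal size, and $\Phi(I^+)=\Phi(I)^{2m}$. It has $k\le d|I|m\le Nd^{-4r-1}$ free slots on each side.

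The graph $H$ has $dN$ edges, and at most $d^{4r+2}$ of them lie within distance $4r$ of a given edge. So we can greedily choose $k$ edges at pairwise distances greater than $4r$. We plant $I^+$ as in Section 2.2 and obtain $G$.

If $C_1$ is large enough, the last term in Lemma 2.3 is at most $\delta/2$, so $G,H\in\mathcal R(d,g,\delta)$. We have $|G|\le4N$ and $N^\beta\ge d^{7r}\ge8d^{5r}/\epsilon$, whence $m\ge|G|^{1-\beta}/\epsilon$. Finally, by (2.2.2), the quantity to be bounded in the theorem is
$$O(k\eta/m)=O\left(|I|\,r^2\theta^r\right),$$
which is at most $\epsilon$ if $C_1$ is large enough. $\square$

The same choice of $r$ and $H$ also works with $m=1$. In that case it gives $G\in\mathcal R(d,g,\delta)$ with $k\eta=O(1)$.

## 3. Proof of Theorem 1.3

From now on $g\ge4$ is even.

### (3.1) Branches

A *branch* is a connected bipartite graph $T$ with a root and one extra dangling edge at the root, called the *stem*. All degrees, counting the stem, are at most $d$, and activities are computed from these degrees. Let $z(T)$ be the sum, over matchings of $T$ that do not use the stem, of the product of the activities of the uncovered vertices. Let $z'(T)$ be the same sum over matchings that use the stem. The *gain* of $T$ is
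$$\gamma(T)=\sigma z'(T)/z(T).$$

Suppose that we attach $T$ by its stem to a free slot of a vertex $v$. Summing over the matchings inside $T$ shows that this has two effects:

- the whole partition function is multiplied by $z(T)$;
- the contribution $1/\sigma$ of that slot to the activity of $v$ is replaced by $\gamma(T)/\sigma$.

We call the resulting activity of $v$ *effective*.

We define two operations on branches. The branch $T^*$ consists of a new root with $d-1$ copies of $T$ attached. The branch $T^\circ$ consists of a cycle $c_0c_1\dots c_{g-1}$ with root $c_0$, in which every free slot of an odd vertex receives a copy of $T$ and every free slot of an even vertex receives a copy of $T^*$. Clearly, $|T^*|\le d|T|$ and $|T^\circ|\le gd^2|T|$.

**(3.2) Lemma.** *We have $\gamma(T^*)=1/\gamma(T)$ and $\gamma(T^\circ)=\kappa\gamma(T)$, where $\kappa$ is a rational number that depends only on $d$ and $g$ and satisfies*
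$$1+2(d-1)^{-g}\le\kappa^{-1}\le2 .$$

*Proof.* Write $\gamma=\gamma(T)$. The root of $T^*$ has effective activity $(d-1)\gamma/\sigma=\sigma\gamma$, so $\gamma(T^*)=1/\gamma$.

Let $x=(d-2)/\sigma=\sigma-1/\sigma$. In $T^\circ$, the effective activity is $x\gamma$ at the odd vertices, $x/\gamma$ at the even vertices other than the root, and $(x-1/\sigma)/\gamma$ at the root. A matching of the cycle leaves equally many odd and even vertices uncovered. A matching that uses the stem leaves one more odd vertex than even ones. Hence $\gamma(T^\circ)=\kappa\gamma$, where $\kappa$ is the value obtained for $\gamma=1$.

Let $P_j$ be the partition function of the path with $j$ vertices of activity $x$. Then $P_0=1$, $P_1=x$ and $P_{j+1}=xP_j+P_{j-1}$. By induction,
$$1\le P_j\le\sigma^j\qquad\text{and}\qquad\sigma P_{j-1}-P_j=(-1)^{j+1}\sigma^{-j}.$$
Distinguishing whether the root is uncovered or matched along the cycle, and using that $g-1$ is odd, we get
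$$\frac1\kappa=\frac{(x-1/\sigma)P_{g-1}+2P_{g-2}}{\sigma P_{g-1}}=1+\frac{2}{\sigma^{g+1}P_{g-1}} .$$
The bounds follow. The number $\sigma^{g+1}P_{g-1}$ is rational because $P_{g-1}$ is an odd polynomial in $x$ with integer coefficients. $\square$

Let $T_0$ be the branch with a single vertex, so that $\gamma(T_0)=1$, and let $T_{j+1}=T_j^\circ$. Then
$$\gamma(T_j)=\kappa^j,\qquad\gamma(T_j^*)=\kappa^{-j},\qquad|T_j|\le(gd^2)^j,\qquad\kappa^j\le\exp\left(-j(d-1)^{-g}\right).\tag{3.2.1}$$
The same recursion computes $z(T_j)$ and $z(T_j^*)$ in time polynomial in their sizes.

To check sparsity, we use the following rule. Given a path with $L\ge g$ edges, possibly closed, let its $i$-th edge give mass $(L-i)/(L-1)$ to its far end and the rest to its near end. Then each interior vertex receives $L/(L-1)\le g/(g-1)$, and the ends receive nothing. We apply this rule to each cycle of $T_j$ or $T_j^*$, viewed as a closed path at its root, and we give every stem to the root of its branch. It follows that attaching these branches to a $g$-sparse graph keeps it $g$-sparse.

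### (3.3) Proof of Theorem 1.3

For Part 1, apply Lemma 2.1 with $H=G$, with $k=1$ and the deleted edge $e$, and with $s=1$. We get $p(e)=e^{O(\eta)}/d$. If the girth is at least $C\ln\ln|G|$ with $C$ large, we can choose $r$ so that $\theta^r\le\ln^{-3}N$. Then $\eta\le1/\ln N$. Graphs of bounded size are covered by the implied constant.

For Parts 2 and 3, we may assume that $g\ge g_0$ is even. Let $j\ge g$. Let $I$ have two components: two copies of $T_j$ with their stems identified into an edge $e$, and two copies of $T_j^*$ with their stems identified into an edge $e'$. Then $I$ is $g$-sparse.

Choose a matching of $I$ with probability proportional to its term in $\Phi(I)$. The odds that it contains $e$ are $\kappa^{2j}/\sigma^2$, and the odds that it contains $e'$ are $\kappa^{-2j}/\sigma^2$.

Construct $G\in\mathcal R(d,g,\delta)$ as in Section 2.4, with $m=1$ and $\epsilon=1/2$. By (2.2.1), the restriction of a uniformly random perfect matching of $G$ to $I$ has the distribution just described, up to a bounded factor in each probability. Hence
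$$p(e)=O(\kappa^{2j}),\qquad1-p(e')=O(\kappa^{2j}),\qquad\ln|G|=O(j\ln g).$$
Fixing $g$ and letting $j$ grow proves Part 2. Taking $j=g(d-1)^g$ and letting $g$ grow, we get $\kappa^{2j}\le e^{-2g}$ and $\log_{d-1}\ln|G|\le(1+o(1))g$, which proves Part 3. $\square$

## 4. Proof of Theorem 1.2

For a non-negative $n\times n$ matrix $W=(w_{ij})$, let
$$Z(W)=\sum_M\prod_{ij\in M}w_{ij},$$
where $M$ ranges over all matchings between rows and columns, including the empty one. We first encode $Z(W)$ by $\Phi$, and then reduce the permanent to $Z(W)$ with entries of polynomial size.

**(4.1) Lemma.** *Given a non-negative rational $n\times n$ matrix $W$ with entries at most $\Lambda$, where $\Lambda\ge1$, and given $0<\epsilon<1$, one can construct a $g$-sparse graph $I$ and a rational number $K$ such that*
$$|\ln\Phi(I)-K-\ln Z(W)|\le\epsilon .$$
*The size of $I$ is at most $(gn\Lambda/\epsilon)^{O((d-1)^g\ln g)}$, and the running time is polynomial in this bound and the input size.*

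*Proof.* Let $h\ge0$ be the least integer for which $y=\sigma\kappa^{-h}$ satisfies $y^2\ge4n^2/\epsilon$. Then $y^2=O(n^2/\epsilon)$. Put
$$m_{ij}=\lfloor y^2w_{ij}\rfloor+1,\qquad\widetilde W=\left(m_{ij}/y^2\right).$$
Each partial derivative of $\ln Z$ lies in $[0,1]$, so
$$0\le\ln Z(\widetilde W)-\ln Z(W)\le n^2/y^2\le\epsilon/4.\tag{4.1.1}$$

We build an acyclic digraph $D$. For each row $i$, take a source with a single outgoing arc, followed by a binary out-tree with $\sum_jm_{ij}$ leaves. For each column $j$, take a binary in-tree with $\sum_im_{ij}$ leaves, followed by a single arc into a sink. Identify the leaves in pairs so that there are exactly $m_{ij}$ directed paths from source $i$ to sink $j$. Finally, replace every arc by a directed path with $g$ arcs. Two source-to-sink paths in $D$ are vertex-disjoint if and only if their sources differ and their sinks differ.

We turn $D$ into a bipartite graph $X$. Sources become left vertices and sinks become right vertices; we call these the *terminals*. Every other node $w$ becomes an edge joining a right vertex $w^-$ to a left vertex $w^+$. Arcs entering $w$ are attached to $w^-$, and arcs leaving $w$ are attached to $w^+$. The edges $w^-w^+$ form a matching $M_0$ that covers exactly the non-terminals.

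The graph $X$ has maximum degree at most $3$, and $|X|=O(gn^4\Lambda/\epsilon)$. Its edges split into paths of length at least $g$ whose interior vertices have degree $2$. So $X$ is $g$-sparse, by the rule at the end of Lemma 3.2.

Let $\xi=\epsilon/(4|X|^3)$ and let $h'$ be the least integer with $d\kappa^{h'}\le\xi$. Fill all free slots of the terminals with copies of $T_h^*$ and all other free slots of $X$ with copies of $T_{h'}$. The resulting graph $I$ is $g$-sparse, and (3.2.1) gives the bound on its size.

Every terminal has $d-1$ free slots in $X$, so its effective activity is $y\ge1$. Every other vertex of $X$ has effective activity at most $\xi$. Thus $\Phi(I)=\Psi\cdot\prod z(T)$, where the product is over the attached branches and $\Psi$ is the partition function of $X$ with the effective activities.

Since $D$ is acyclic, $X$ has no $M_0$-alternating cycle. So for any matching $M$ of $X$, the set $M\triangle M_0$ is a family of disjoint alternating paths. The weight of $M$ is $y^{2n}$ times a product over the ends of these paths. A terminal end contributes $1/y$, and any other end contributes its effective activity.

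The paths with two terminal ends are the source-to-sink paths of $D$, and each has weight $y^{-2}$. The families consisting of such paths alone contribute $y^{2n}Z(\widetilde W)$ to $\Psi$. Every other path has weight at most $\xi$. It is part of a source-to-sink path, and there are at most $|X|$ of those, so there are at most $|X|^3$ such other paths. Hence
$$y^{2n}Z(\widetilde W)\le\Psi\le y^{2n}Z(\widetilde W)(1+\xi)^{|X|^3}\le y^{2n}Z(\widetilde W)e^{\epsilon/4}.$$
In view of (4.1.1), it remains to let $K$ be a rational number within $\epsilon/4$ of $2n\ln y+\sum\ln z(T)$. $\square$

**(4.2) Lemma.** *Let $A$ be a non-negative rational $n\times n$ matrix with $\operatorname{per}A>0$, and let $0<\epsilon<1$ be rational. Then $\ln\operatorname{per}A$ can be computed within additive error $\epsilon$ in deterministic time polynomial in the input size and $1/\epsilon$, given an oracle that evaluates $\ln Z(W)$ within additive error $\epsilon/(100n)$ for non-negative $n\times n$ matrices $W$ with entries at most $\Lambda=256n^3/\epsilon^2$.*

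*Proof.* Choose a random matching with probability proportional to its term in $Z(W)$. Let $q_i$ be the probability that row $i$ is uncovered, and let $q'_j$ be the probability that column $j$ is uncovered.

We need the inequality of [HL72] which says that these two events are positively correlated. Here is the short argument. Take a matching that misses row $i$ and a matching that misses column $j$. The path starting at $i$ in their union enters columns only along edges of the second matching, so it avoids $j$. Exchanging the two matchings along this path is a weight-preserving injection into the pairs in which the second matching misses both $i$ and $j$.

The probability that $i$ and $j$ are both uncovered, multiplied by $w_{ij}$, is the probability of the edge $ij$. Therefore
$$w_{ij}q_iq'_j\le1.\tag{4.2.1}$$

Put $\alpha=\epsilon/(8n)$, so that $\Lambda=4n/\alpha^2$. We maintain a scaling $w_{ij}=s_ia_{ij}t_j$ of $A=(a_{ij})$, with $s_i,t_j>0$ and all $w_{ij}\le\Lambda$. We track the potential
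$$F=\ln Z(W)-\sum_i\ln s_i-\sum_j\ln t_j .$$
Since $Z(W)\ge\operatorname{per}W$, we always have $F\ge\ln\operatorname{per}A$. Initially, we divide $A$ by its largest entry. Then $Z(W)\le(n+1)^n$, so $F-\ln\operatorname{per}A$ is bounded by a polynomial in the input size.

Each $q_i$ is a ratio of two values of $Z$, so the oracle determines it within $\alpha/2$. If all the estimates are at most $3\alpha/2$, then all $q_i\le2\alpha$. In that case $\operatorname{per}W\ge(1-2n\alpha)Z(W)$, so $F$ is within $\epsilon/2$ of $\ln\operatorname{per}A$. We output an approximation of $F$ and stop.

Otherwise, we have found a row $i$ with $q_i\ge\alpha$. Let $J=\{j:\ w_{ij}\ge\Lambda/2\}$. By (4.2.1),
$$\sum_{j\in J}q'_j\le\frac{2n}{\Lambda\alpha}=\frac\alpha2 .$$
Define $\tau$ by $e^\tau=1+\alpha/(4n^2)$. Multiply row $i$ by $e^\tau$ and divide the columns in $J$ by $e^\tau$. All entries remain at most $\Lambda$.

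The potential changes by $\ln\mathbf E\,e^{\tau Y}$, where $Y$ is the number of uncovered columns in $J$ minus the indicator that row $i$ is uncovered. We have $\mathbf E\,Y\le-\alpha/2$ and $|Y|\le n$. Since $\alpha/(8n^2)\le\tau\le\alpha/(4n^2)$, the change is at most
$$-\frac{\tau\alpha}2+\tau^2n^2\le-\frac{\tau\alpha}4\le-\frac{\alpha^2}{32n^2}.$$
Hence the procedure stops after polynomially many steps, and all numbers involved have polynomial bit length. $\square$

### (4.3) Proof of Theorem 1.2

We can test in polynomial time whether $\operatorname{per}A=0$, so we assume that $\operatorname{per}A>0$. Let $L$ be the input size plus $1/\epsilon$. By Lemma 4.2, it suffices to compute $\ln Z(W)$ within an error $\epsilon'=L^{-O(1)}$ for polynomially many matrices $W$ with entries at most $L^{O(1)}$.

Increasing $g$ only shrinks the class $\mathcal R(d,g,\delta)$, so we assume that $g\ge g_0$ is even. For each $W$, we construct $I$ and $K$ by Lemma 4.1 and then $G,H,m,k$ by Theorem 1.5, both with error $\epsilon'/4$.

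The assumed algorithm computes $\ln\operatorname{pm}G$ and $\ln\operatorname{pm}H$ within additive error $|G|^{1-\beta}\le m\epsilon'/4$ each. Substituting these values into the formula of Theorem 1.5 and subtracting $K$, we obtain $\ln Z(W)$ within $3\epsilon'/4$. The remaining $\epsilon'/4$ covers rounding. The graphs satisfy
$$\ln|G|=O\left((d-1)^g\,\ln g\,\ln(gL)\right),\tag{4.3.1}$$
and the logarithm of the time needed to construct them obeys the same bound. For fixed $g$, everything is polynomial in $L$, which proves Part 1.

For Part 2, fix $b$ with $b/(b+2)\ge c$. We may assume that $L$ is large. Replace $g$ by the least even integer with $(d-1)^g\ge(\ln L)^b$. Then (4.3.1) gives $\ln|G|\le(\ln L)^{b+2}$, so the reduction runs in quasi-polynomial time. Both $G$ and $H$ have girth at least
$$g\ge b\log_{d-1}\ln L\ge c\log_{d-1}\ln|G| ,$$
and $|H|\le|G|$. Hence the assumed algorithm applies to both graphs, and the total running time is quasi-polynomial in $L$. $\square$

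## References

[A+16] M. Abért, P. Csikvári, P. E. Frenkel and G. Kun, *Matchings in Benjamini–Schramm convergent graph sequences*, Transactions of the American Mathematical Society **368** (2016), 4197–4218.

[AGS21] N. Alon, S. Ganguly and N. Srivastava, *High-girth near-Ramanujan graphs with localized eigenvectors*, Israel Journal of Mathematics **246** (2021), 1–20.

[Ba17] A. Barvinok, *Approximating permanents and hafnians*, Discrete Analysis (2017), Paper No. 2.

[Ba19] A. Barvinok, *Computing permanents of complex diagonally dominant matrices and tensors*, Israel Journal of Mathematics **232** (2019), 931–945.

[DJ26] D. Dong and V. Jain, *A deterministic $(1+\varepsilon)^n$ approximation for the permanent of a nonnegative matrix*, preprint arXiv:2609.11049 (2026).

[DL92] P. Dagum and M. Luby, *Approximating the permanent of graphs with large factors*, Theoretical Computer Science **102** (1992), 283–305.

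[ENO22] F. Ebrahimnejad, A. Nagda and S. Oveis Gharan, *Counting and sampling perfect matchings in regular expanding non-bipartite graphs*, Innovations in Theoretical Computer Science (ITCS 2022).

[GK10] D. Gamarnik and D. Katz, *A deterministic approximation algorithm for computing the permanent of a 0,1 matrix*, Journal of Computer and System Sciences **76** (2010), 879–883.

[HL72] O. J. Heilmann and E. H. Lieb, *Theory of monomer-dimer systems*, Communications in Mathematical Physics **25** (1972), 190–232.

[J+04] M. Jerrum, A. Sinclair and E. Vigoda, *A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries*, Journal of the ACM **51** (2004), 671–697.

[JS89] M. Jerrum and A. Sinclair, *Approximating the permanent*, SIAM Journal on Computing **18** (1989), 1149–1178.

[JV96] M. Jerrum and U. Vazirani, *A mildly exponential approximation algorithm for the permanent*, Algorithmica **16** (1996), 392–401.

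[Ka95] N. Kahale, *Eigenvalues and expansion of regular graphs*, Journal of the ACM **42** (1995), 1091–1106.

[KLM26] S. Kudria, J. Luo and M. Majid, *Subexponential approximation of the permanent in deterministic polynomial time*, preprint arXiv:2609.10516 (2026).

[LPS88] A. Lubotzky, R. Phillips and P. Sarnak, *Ramanujan graphs*, Combinatorica **8** (1988), 261–277.

[LSW00] N. Linial, A. Samorodnitsky and A. Wigderson, *A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents*, Combinatorica **20** (2000), 545–568.

[Yi26] Z. Yi, *Diffuse Gaussian truncation for deterministic approximate counting*, preprint arXiv:2609.04079 (2026).
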